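\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\SL}{\mathit{SL}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\sgn}{sgn}
\title[Traces of chiral differential operators]{A Riemann--Roch--Hirzebruch
formula and modular invariance for traces of chiral differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
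\begin{document}
\begin{abstract}
Let $v$ be a global section of a sheaf of chiral differential operators on a
compact complex manifold, possibly coupled to a vertex operator algebra $W$. We
compute the graded supertrace of the zero mode of $v$ on sheaf cohomology. It is
the integral of a differential form given by a free field correlation function
on an elliptic curve. We deduce that, up to a power of the Dedekind function,
the supertrace is a combination of trace functions of $W$ with modular forms as
coefficients. This extends Zhu's modular invariance theorem to these sheaves.
The vacuum vector gives the Witten genus, and the first term of the
$q$-expansion is the formula of Engeli and Felder for differential operators.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a compact connected complex manifold of dimension $n$. Sheaves of
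chiral differential operators \cite{MSV,GMS} are sheaves of vertex algebras on
$X$ that play the role of differential operators on its loop space. Locally they
are isomorphic to the $\beta\gamma$ system $\cV$. We consider more generally a
\emph{chiral sheaf} $\cA$ with fibre a vertex operator algebra $W$, namely a
sheaf locally isomorphic to $\cV\otimes W$. Let $\cM=\oplus_{k\ge0}\cM_k$ be an
$\cA$-module locally isomorphic to $\cV\otimes N$, for a $W$-module $N$. We call
$\cA$ \emph{conformal} if the local conformal vectors glue. Precise definitions
are in \ref{ss-local}. The examples include the chiral de Rham complex of any
$X$ and the perturbative $(0,2)$ sigma models of \cite{W2}.

We assume that $W=\oplus_{k\ge0}W_k$ has $W_0=\C1$, and that
$N=\oplus_{k\geq0}N_k$, with $L_0=h+k$ on the finite dimensional space $N_k$.
Let $c$ be the central charge of $W$ and let $o(w)$ be the weight preserving
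mode of a vector $w$. We also assume that the trace functions
\[
Z_N(w)=\sum_kq^{h+k-c/24}\tr(o(w)|N_k),\qquad q=e^{2\pi i\tau},\quad w\in W,
\]
converge on the upper half-plane. This holds for free fermions and for
$C_2$-cofinite $W$ \cite{Z,DLM}. The cohomology of each $\cM_k$ is finite
dimensional, so a global section $v\in\cA(X)$ has a \emph{Lefschetz series}
\[
Z_\cM(v)=\sum_{k\ge0}q^{h+k-(c+2n)/24}
\sum_{j=0}^n(-1)^j\tr\bigl(o(v)|H^j(X,\cM_k)\bigr).
\]
For $W=\C$, $\cM=\cA$ and $v=1$, the Riemann--Roch--Hirzebruch theorem
identifies $\eta^{2n}Z_\cA(1)$ with the Witten genus, twisted by $e^{c_1/2}$
\cite{GMS,Ch}. Here $\eta$ is the Dedekind function. We want a local formula for
arbitrary $v$, and we want to know how $Z_\cM(v)$ transforms under $\SL_2(\Z)$.

The formula has two ingredients. The first is formal geometry. Let $V$ be the
vertex algebra of formal germs of $\cV\otimes W$ at a point. The Taylor expansion
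of $v$ is locally a $V$-valued function $\hat v$ obeying
$d\hat v+J_{(0)}\hat v=0$, where $J$ is a 1-form with values in the weight one
subspace of $V$. Vectors of $V$ can be written as differential polynomials in the
fields $(\phi^1,\dots,\phi^{2n})=(\beta_1,\gamma^1,\dots,\beta_n,\gamma^n)$ with
coefficients in $W$, and we set $\partial_\mu=\partial/\partial\phi^\mu$. The
second ingredient is the correlation function $\langle\cdots\rangle$ on the
elliptic curve $E_\tau=\C/2\pi i(\Z+\tau\Z)$. On $W$ it is the trace over $N$. On
the fields $\phi^\mu$ it is given by Wick's rule with the doubly periodic
propagator
\[
P=\frac{\vartheta'(z)}{\vartheta(z)}+t,\qquad z=2\pi i(x+\tau t),\quad
x,t\in\mathbb R,
\]
where $\vartheta$ is the odd theta function. We define a $2n$-form on $X$ by
\begin{equation}\label{e-chi}
\chi(v)=\int_{[0,1]^{2n}}dt\int_{[0,1]^{2n}}dx\,
\bigl\langle\hat v(0)\,\partial_1J(z_1)\wedge\cdots\wedge
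\partial_{2n}J(z_{2n})\bigr\rangle .
\end{equation}
Let $\wt$ denote the weight of a modular form, or the weight of a vector in
Zhu's grading $L[0]$, recalled in \ref{ss-corr}. We prove:

\begin{thm}\label{t-1}
Let $v\in\oplus_{l\le k}\cA_l(X)$. For every module $\cM$ with fibre $N$,
\begin{equation}\label{e-RRH}
\eta^{2n}Z_\cM(v)=\frac1{(2\pi i)^n}\int_X\chi(v).
\end{equation}
There are finitely many holomorphic modular forms $f_j$ for $\SL_2(\Z)$ and
vectors $w_j\in W$, independent of $\cM$ and $N$, such that
$\wt f_j+\wt w_j\le n+k$ and
\begin{equation}\label{e-mod}
\eta^{2n}Z_\cM(v)=\sum_jf_j\,Z_N(w_j).
\end{equation}
If $\cA$ is conformal and $\wt v=k$, one can take $\wt f_j+\wt w_j=n+k$ for all
$j$.
\end{thm}

The manifold need not be K\"ahler. Two consequences of \eqref{e-mod} are
immediate.

\begin{corollary}
Let $\cA$ be a sheaf of chiral differential operators, so that $W=\C$. Then
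$\eta^{2n}Z_\cA(v)\in\C[E_4,E_6]$ for every $v\in\cA(X)$. If $\cA$ is conformal
and $\wt v=k$, this series is a modular form of weight $n+k$.
\end{corollary}

\begin{corollary}\label{c-Zhu}
Let $\cA$ be conformal and let $\cM^1,\dots,\cM^r$ be modules with fibres
$N^1,\dots,N^r$. Suppose that there is a representation $\rho$ of $\SL_2(\Z)$
such that, for all homogeneous $w$, the vector $(Z_{N^i}(w))_i$ is modular of
weight $\wt w$ and multiplier $\rho$. Then, for all homogeneous $v\in\cA(X)$, the
vector $(\eta^{2n}Z_{\cM^i}(v))_i$ is modular of weight $n+\wt v$ and multiplier
$\rho$.
\end{corollary}

By Zhu's theorem \cite{Z,DLM}, the hypothesis of Corollary \ref{c-Zhu} holds if
$W$ is rational and $C_2$-cofinite and the $N^i$ are its irreducible modules. In
particular it holds for $\cM=\cA$ if $W$ is the vertex operator algebra of an
even unimodular lattice, as in the heterotic string. Zhu's theorem cannot in
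general be applied to $\cA(X)$ itself. For $X=\mathbb P^1$ and $W=\C$, this is
the simple affine vertex algebra of $\mathit{sl}_2$ at the critical level
\cite{MSV}. If $H$ is its Cartan current, the fixed point formula shows that
$\eta^2$ times the graded supertrace of $o(H)^2$ is $(1-E_2)/3$. Zhu's recursion
then gives $\eta^2Z_\cA(H_{[-1]}H)=(1-E_2)/3+E_2/3$. Theorem \ref{t-1} says that
the quasimodular form $E_2$ always cancels in this way.

The proof compares both sides of \eqref{e-mod} with the integrals of a family of
forms $\chi_g(v)$, $g\in\C$, defined by residues. For $g=-E_2/12$ we obtain
$\chi(v)$. This form turns out to be the generating series of the forms that
Engeli and Felder \cite{EF} attach to the operators $o(v)|\cM_k$. The reason is
that the linear function in the Hochschild cocycle of Feigin, Felder and Shoikhet
\cite{FFS} supplies the term $t$ of $P$. For $g=0$ the coefficients are modular
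forms. Finally, the Maurer--Cartan equation for $J$ implies that
$\partial_g\chi_g(v)$ is exact.

The lowest order term of \eqref{e-RRH} is the theorem of \cite{EF}, conjectured
by Feigin and Shoikhet, for the differential operator $o(v)$ on the vector bundle
$\cM_0$. For $v=1$, the modularity of the Witten genus and of elliptic genera is
classical and is read off from characteristic classes \cite{W1,BL}. Costello
\cite{C} obtained the Witten class from a field theory on an elliptic curve, and
Gorbounov, Gwilliam and Williams \cite{GGW} identified its local observables with
chiral differential operators. The closest work to ours is that of Gui and Li
\cite{GL}. They construct a chiral analogue of the cocycle of \cite{FFS}, of
which \eqref{e-chi} is a variant. Our identity \eqref{e-master} is a form of the
quantum master equation of \cite{L,GL}, and Lemma \ref{l-int}\,(iii) is a form of
the holomorphic anomaly equation of \cite{D,OP,LZ}. The interpretation of $E_2$
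as a choice of splitting goes back to Katz \cite{K}. What is new here, to our
knowledge, is the equality of the local expression with the trace on sheaf
cohomology for arbitrary $v$, and the modular invariance of that trace.

\section{Formal geometry of chiral sheaves}
\subsection{The local model}\label{ss-local}
Let $\pi^{\mu\nu}$ be the antisymmetric matrix whose non-zero entries above the
diagonal are $\pi^{2i-1,2i}=1$. Repeated indices $\mu,\nu$ are summed. The modes
of the fields $\phi^\mu$ obey
$[\phi^\mu_m,\phi^\nu_l]=\pi^{\mu\nu}\delta_{m+l,0}$. Let $F$ be the polynomial
algebra in the $\phi^\mu_{-m}$, $m\ge1$, where $\phi^\mu_{-m}$ has weight $m$. The
modes act on the sheaf $\cV=\cO\otimes F$ on $\C^n$, with $\gamma^i_0=y_i$ and
$\beta_{i,0}=\partial/\partial y_i$. It is a sheaf of vertex algebras \cite{MSV},
generated by
\[
Y(\gamma^i,x)=\sum\gamma^i_mx^{-m},\quad
Y(\beta_i,x)=\sum\beta_{i,m}x^{-m-1},\quad Y(f,x)=f(Y(\gamma,x)),
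\]
where $f\in\cO$ is expanded in Taylor series at $\gamma_0$. The vector
$\sum\beta_{i,-1}\gamma^i_{-1}$ is conformal, of central charge $2n$. All
products $a_{(k)}b$ are bidifferential operators with constant coefficients.

A \emph{chiral sheaf} with fibre $W$ is a sheaf of graded vertex algebras $\cA$
with $\cA_0=\cO_X$, together with isomorphisms
$\cA|_{U_\alpha}\simeq\cV\otimes W$ over the charts of a holomorphic atlas, equal
to the identity on functions. A \emph{module with fibre} $N$ is a sheaf of graded
$\cA$-modules which, locally on each $U_\alpha$, is isomorphic to $\cV\otimes N$.
For the chiral de Rham complex, which is always conformal \cite{MSV}, we take for
$\cA$ the part of fermion number zero and for $\cM$ the part of any given fermion
number.

Let $\cO_n=\C[[y_1,\dots,y_n]]$ and let $\cD_n$ be the algebra of differential
operators with coefficients in $\cO_n$. We set
\[
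V=\cO_n\otimes F\otimes W,\qquad M=\cO_n\otimes F\otimes N.
\]
Besides the weight, these spaces carry a \emph{degree}: the $y_i$ and
$\gamma^i_{-m}$ have degree $1$, the $\beta_{i,-m}$ have degree $-1$, and $W,N$
have degree $0$. The degree is the eigenvalue of $e_{(0)}$, where
$e=\sum y_i\beta_{i,-1}\in V_1$. In each weight it is bounded below and its
eigenspaces are finite dimensional. We call $a\in V_1$ \emph{negligible} if it is
the sum of a vector of degree $0$ and a vector $L_{-1}f$, $f\in V_0$.

\subsection{Automorphisms}
Let $K=\GL_n(\C)\times\mathrm{Aut}(W,N)$, where the second factor consists of the
graded automorphisms of the pair. It acts on $(V,M)$ preserving weight and
degree.

\begin{lemma}\label{l-aut}
Let $\sigma$ be a weight preserving automorphism of the pair $(V,M)$.
\begin{enumerate}
\item[(i)] On each $M_k$ and $V_k$, $\sigma$ is the composition of a formal change
of coordinates and an invertible matrix differential operator, of order bounded
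in terms of $k$.
\item[(ii)] We have $\sigma=\sigma_0\exp o(a)$, with $\sigma_0\in K$ and with
$a\in V_1$ a sum of terms of positive degree, depending only on $\sigma|V$.
\item[(iii)] If $a\in V_1$ and $a_{(0)}$ preserves the degree on $V$, then $a$ is
negligible.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) On $V_0=\cO_n$, $\sigma$ is an algebra automorphism, thus a change of
coordinates. For $f\in\cO_n$ and $m\in(F\otimes N)_k$ set
$\Theta(f\otimes m)=o(f)m$. This is a differential operator on $M_k$ of order at
most $2k$. Each term of $\Theta-1$ contains some $\gamma^i_l$ with $l>0$ and so
lowers the number of factors $\beta$. Hence $\Theta$ is unipotent. The claim
follows from $\sigma\Theta(f\otimes m)=o(\sigma f)\,\sigma m$, applied to $\sigma$
and to $\sigma^{-1}$. For $V$, take $N=W$.

(ii) The vectors $\sigma\gamma^i$ have degree $\ge1$, and all vectors of $V_1$
have degree $\ge-1$. For $w\in W$, the field of $\sigma w$ commutes with those of
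$V_0$. Thus $\sigma w$ contains no $\beta$ and has degree $\ge0$. It follows that
$\sigma$ preserves the filtration of $V$ by degree. Let $\sigma_0$ be the
associated graded automorphism of $V$. It acts linearly on the $\gamma^i$ and on
the $\beta_i$, and it preserves $W$. Write
$\log(\sigma_0^{-1}\sigma)=\sum_{d>0}Q_d$, with $Q_d$ a derivation of degree $d$.
Then
\[
d\cdot Q_d=[e_{(0)},Q_d]=-(Q_de)_{(0)},
\]
and we take $a=-\sum Q_de/d$. The automorphism $\sigma\exp(-o(a))$ of $(V,M)$
equals $\sigma_0$ on $V$. After composition with an element of $\GL_n(\C)$ it
commutes with all $\phi^\mu_m$. It then preserves $N$, the joint kernel of the
$\beta_{i,0}$ and the positive modes, and so belongs to $\mathrm{Aut}(W,N)$.

(iii) If $b$ is the component of $a$ of degree $d\ne0$, then $b_{(0)}=0$.
Skew-symmetry gives $d\cdot b=e_{(0)}b=L_{-1}(b_{(1)}e)$.
\end{proof}

The proof of (i) applies equally to holomorphic functions. It shows that the
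transition maps of $\cA_k$ and $\cM_k$ are holomorphic differential operators.

\subsection{The flat connection}
\begin{proposition}\label{p-J}
On each $U_\alpha$ there are a homomorphism $v\mapsto\hat v$ from $\cA$ to smooth
$V$-valued functions and a 1-form $J$ with values in $V_1$, independent of $\cM$,
with the following properties.
\begin{enumerate}
\item[(i)] $d\hat v+J_{(0)}\hat v=0$, and $dJ+\frac12J_{(0)}J$ has negligible
values.
\item[(ii)] Sections $s$ of $\cM$ have locally compatible expansions $\hat s$ with
values in $M$, and $d\hat s+o(J)\hat s=0$. They are obtained from the Taylor
series by a smooth family of automorphisms of $(V,M)$.
\item[(iii)] On $U_\alpha\cap U_{\alpha'}$ the expansions differ by a $K$-valued
function $\sigma$, and $J_\alpha-\sigma J_{\alpha'}$ has negligible values.
\item[(iv)] If $\cA$ is conformal, then $v\mapsto\hat v$ preserves the conformal
vector and $L_1J$ has values in $\C1$.
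\end{enumerate}
\end{proposition}
\begin{proof}
Let $T_\alpha$ be the Taylor expansion at a variable point of $U_\alpha$, whose
coordinates we call $p_i$. Its image is annihilated by the flat connection
$d-\sum dp_i\,o(\beta_i)$. On overlaps
$T_\alpha=\sigma_{\alpha\alpha'}T_{\alpha'}$, where $\sigma_{\alpha\alpha'}$ takes
values in the automorphisms of $(V,M)$.

Suppose that the vectors $a$ attached to the $\sigma_{\alpha\alpha'}$ by Lemma
\ref{l-aut}\,(ii) have degree $\ge d$. The components of degree $d$ of the
derivations $o(a)$ form a \v Cech cocycle with values in a vector bundle of finite
rank. It is the coboundary of a smooth cochain. By induction on $d$ we find
$h_\alpha=\exp o(a_\alpha)$, with $a_\alpha$ smooth and of positive degree, such
that $h_\alpha\sigma_{\alpha\alpha'}h_{\alpha'}^{-1}\in K$. Set
$\hat v=h_\alpha T_\alpha v$, $\hat s=h_\alpha T_\alpha s$ and
\[
J=-\sum_idp_i\,h_\alpha\beta_i-\sum_{l\ge0}\frac{o(a_\alpha)^l\,da_\alpha}{(l+1)!}.
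\]
Then $d+o(J)$ is the gauge transform by $h_\alpha$ of the connection above. Its
curvature $o(dJ+\frac12J_{(0)}J)$ vanishes, and
$o(J_\alpha-\sigma J_{\alpha'})=-d\sigma\,\sigma^{-1}$ preserves the degree. With
Lemma \ref{l-aut}\,(iii) this proves (i)--(iii).

The conformal vector $T$ has degree zero. If an automorphism fixes $T$, so do both
its factors in Lemma \ref{l-aut}\,(ii). In the conformal case the induction can
therefore be carried out with derivations annihilating $T$. Then
$0=J_{(0)}T=-\frac12L_{-1}^2L_1J$ by skew-symmetry, so $L_1J$ does not depend on
$y$.
\end{proof}

\section{A family of differential forms}
\subsection{Integration by residues}
Fix $\tau$ and let $\zeta$ be the Weierstrass zeta function of
$\Lambda=2\pi i(\Z+\tau\Z)$, with $\zeta(z+\lambda)=\zeta(z)+\kappa(\lambda)$ for
$\lambda\in\Lambda$. The Laurent coefficients of $\zeta$ at $0$ are modular forms.
We set $g_\tau=-E_2(\tau)/12$. Then, for $1<|e^z|<|q|^{-1}$,
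\begin{equation}\label{e-theta}
\zeta(z)-g_\tau z=\frac{\vartheta'(z)}{\vartheta(z)}
=\frac12+\sum_{m\ne0}\frac{e^{-mz}}{1-q^m}.
\end{equation}
This function has period $2\pi i$ and decreases by $1$ under
$z\mapsto z+2\pi i\tau$.

Let $\lambda\in\Lambda$ act on points $\xi=(z,u)\in\C^2$ by translation by
$(\lambda,-\kappa(\lambda))$. The function $P(\xi)=\zeta(z)+u$ is invariant. We
call a function of $\xi_0,\dots,\xi_m$ \emph{admissible} if it is invariant in each
variable, polynomial in the $u_i$, and meromorphic in the $z_i$ with poles only
where $z_i-z_j\in\Lambda$ for some $i\ne j$. For $g\in\C$ let
$D=\partial_z-g\partial_u$, and let $D_i$ be this vector field acting on $\xi_i$.
For $k\ge0$ set
\[
R^k_{ij}f=\Res_{s=0}\;s^kf|_{\xi_i=\xi_j+s(1,-g)},\qquad R_{ij}=R^0_{ij}.
\]
If $f$ is admissible, this is an admissible function of the remaining variables.

For $i\ne0$, an admissible $f$ is a polynomial in $P(\xi_i-\xi_0)$ with admissible
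coefficients independent of $u_i$. Hence $f=\partial_{u_i}G$ with $G$ admissible.
We define
\begin{equation}\label{e-I}
I_if=\sum_{j\ne i}R_{ij}G.
\end{equation}
Two choices of $G$ differ by an elliptic function of $z_i$, whose residues add up
to zero. So $I_if$ is well defined. It is polynomial in $g$.

\begin{lemma}\label{l-int}
\begin{enumerate}
\item[(i)] $I_i$ is linear over functions independent of $\xi_i$. We have
$I_i1=1$, $I_iP(\xi_i-\xi_j)=0$ and $I_iD_i=0$.
\item[(ii)] $I_i$ commutes with $R^k_{jl}$, for distinct $i,j,l$, and with $I_j$.
\item[(iii)] $\partial_g(I_if)=I_i\partial_gf-\sum_{j\ne i}R^1_{ij}f$.
\item[(iv)] Let $g=g_\tau$. On the points $z_j=2\pi i(x_j+\tau t_j)$,
$u_j=t_j-g_\tau z_j$,
\[
I_1\cdots I_mf=\int_{[0,1]^m}dt_1\cdots dt_m\int_{[0,1]^m}dx_1\cdots dx_m\;f.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Primitives of $1$ and $P$ are $P$ and $P^2/2$, and $P(s,-gs)=\zeta(s)-gs$ is
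odd with residue $1$. A primitive of $D_if$ is $D_iG$, which becomes a derivative
in $s$ after the substitution.

(ii) Put $\xi_j=\xi_l+s(1,-g)$. The sum $R_{ij}G+R_{il}G$ is the integral of $G$
over a small fixed circle in the line $\xi_l+\C(1,-g)$, enclosing both points. We
may expand in $s$ under this integral, and also under the other residues in
\eqref{e-I}. This proves the first claim.

For the second, let $f=\partial_{u_j}G$. We have
$\partial_{u_j}R_{ij}=R_{ij}(\partial_{u_i}+\partial_{u_j})$, and therefore
$\partial_{u_j}I_iG=I_if+R_{ij}G$. Applying $I_j$ and using the first claim, we get
\[
I_jI_if+I_jR_{ij}G=I_i\sum_{l\ne i,j}R_{jl}G=I_iI_jf-I_iR_{ji}G.
\]
Identify the surviving variables in $R_{ij}G$ and $R_{ji}G$. Taylor's formula gives
$R_{ji}G=-\sum_{k\geq0}(-D)^kR^k_{ij}G/k!$, so $I_jR_{ij}G+I_iR_{ji}G=0$ by (i).

(iii) The chain rule gives
$\partial_gR_{ij}G=R_{ij}\partial_gG-R^1_{ij}\partial_{u_i}G$.

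(iv) In the coordinates $z$ and $t=u+g_\tau z$, we have $D=\partial_z$ and
$\partial_u=\partial_t$, and the lattice is generated by $(2\pi i,0)$ and
$(2\pi i\tau,1)$. Let $f=\partial_{u_m}G$ and let $t_0,\dots,t_{m-1}$ be distinct
modulo $1$. The function $\int_0^1G\,dx_m$ is periodic in $t_m$. Away from the
$t_j$ its derivative is $\int_0^1f\,dx_m$, and at $t_j$ it jumps by $-R_{mj}G$.
Hence $I_mf=\int dt_m\int dx_m\,f$. The inner integral is piecewise polynomial in
$t_m$, with coefficients continuous in the other $x_j$. Fubini's theorem and
induction complete the proof.
\end{proof}

\subsection{Correlation functions}\label{ss-corr}
We recall some facts from \cite[Section 4]{Z}. The formula
\[
Y[a,s]=Y(e^{sL_0}a,e^s-1)=\sum a_{[k]}s^{-k-1}
\]
defines a second vertex algebra structure, with translation operator
$\partial=L_{-1}+L_0$ and grading $L[0]=L_0+\frac12L_1+\cdots$. The two gradings
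define the same increasing filtration. For $a\in V_1$ we have
$a_{[0]}=a_{(0)}=o(a)$. On a module, the fields $a(z)=Y(e^{zL_0}a,e^z)$ have
constant term $o(a)$, and $a(z+s)b(z)$ has the expansion $(Y[a,s]b)(z)$ at $s=0$.
Zhu's recursion expresses
\[
S(w_0,\dots,w_m)=\tr_Nw_0(z_0)\cdots w_m(z_m)q^{L_0-c/24}
\]
through the functions $Z_N$. It shows that this series converges for
$|qe^{z_0}|<|e^{z_m}|<\cdots<|e^{z_0}|$ and extends to an elliptic function of the
differences $z_i-z_j$, with poles only on the diagonals. This function is symmetric
in the pairs $(w_i,z_i)$, and its Laurent expansions are given by $Y[\ ,\ ]$.

The $\phi^\mu$ are free fields for the second structure too. Applying their
creation modes to $\cO_n\otimes W$, we identify $V$ with the space of polynomials
in $\beta_i$ and $\partial^k\phi^\mu$, $k\ge1$, with coefficients in
$\C[[\gamma]]\otimes W$. For $k\ge0$ the mode $\phi^\mu_{[-k-1]}$ is multiplication
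by $\partial^k\phi^\mu/k!$, and
$\phi^\mu_{[k]}=k!\,\pi^{\mu\nu}\partial/\partial(\partial^k\phi^\nu)$. Set
\[
\partial_\mu=\frac\partial{\partial\phi^\mu},\qquad
\partial'_\mu=\frac\partial{\partial(\partial\phi^\mu)}.
\]
By the commutator formula for $\phi_{[0]}$ and $\phi_{[1]}$, the operator
$\partial_\mu$ is a derivation of all products, and
\begin{equation}\label{e-prime}
\partial'_\mu(a_{[0]}b)=(\partial'_\mu a)_{[0]}b+a_{[0]}\partial'_\mu b
+(\partial_\mu a)_{[1]}b,\qquad[\partial'_\mu,\partial]=\partial_\mu.
\end{equation}

For $a_0,\dots,a_m\in V$ placed at $\xi_0,\dots,\xi_m$, we define
$\langle a_0\cdots a_m\rangle$ as a sum over all partial pairings of the free
fields, with the following rules.
\begin{enumerate}
\item[(a)] A pair formed by $\partial^k\phi^\mu$ in $a_i$ and $\partial^l\phi^\nu$
in $a_j$, $i\ne j$, gives $\pi^{\mu\nu}D_i^kD_j^lP(\xi_i-\xi_j)$.
\item[(b)] Such a pair within one $a_i$ gives
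$\pi^{\mu\nu}(-1)^l\partial_s^{k+l}(\zeta(s)-gs-1/s)|_{s=0}$.
\item[(c)] An unpaired $\phi^\mu$ is replaced by a commuting variable $\phi_0^\mu$,
and an unpaired $\partial^k\phi^\mu$, $k\ge1$, by zero.
\item[(d)] The coefficients in $W$ are inserted in $S$.
\end{enumerate}
The sum is finite, since every pair contains a field $\beta$. The result is a power
series in $\phi_0$ whose coefficients are admissible functions of the differences
$\xi_i-\xi_j$. It is symmetric in the pairs $(a_i,\xi_i)$. Let
$\nabla^\mu=\pi^{\mu\nu}\partial/\partial\phi_0^\nu$.

\begin{lemma}\label{l-corr}
\begin{enumerate}
\item[(i)] $D_i\langle\cdots a_i\cdots\rangle=\langle\cdots\partial a_i\cdots\rangle$.
\item[(ii)] $R^k_{ij}$ removes $a_i$ and replaces $a_j$ by $(a_i)_{[k]}a_j$.
\item[(iii)] $\partial_{u_i}\langle\cdots a_i\cdots\rangle
=\nabla^\mu\langle\cdots\partial_\mu a_i\cdots\rangle$.
\item[(iv)] $\partial_g\langle a_0\cdots a_m\rangle
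=-\sum_i\nabla^\mu\langle\cdots\partial'_\mu a_i\cdots\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) follows from the Leibniz rule; the two terms coming from a pair of type (b)
cancel. For (ii), put $\xi_i=\xi_j+s(1,-g)$ and write
$P(\xi_i-\xi_j)=1/s+(\zeta(s)-gs-1/s)$. The pairings with $1/s$ produce
$Y[a_i,s]a_j$ by Wick's theorem. The Taylor expansions of the remaining pairings
are the pairings (a), (b) of this vector.

Note that $\partial/\partial\phi_0^\nu$ acts by applying $\partial_\nu$ to each
$a_j$ in turn. Only the pairs (a) with $k=l=0$ depend on $u$. They give the terms
$j\ne i$ on the right-hand side of (iii), and the term $j=i$ vanishes by the
antisymmetry of $\pi$. Finally, the $g$-derivative of a pair of either type is
$-\pi^{\mu\nu}$ for $(k,l)=(1,0)$, $\pi^{\mu\nu}$ for $(k,l)=(0,1)$, and zero
otherwise. This gives (iv).
\end{proof}

\subsection{Definition of $\chi_g$}
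We set
\[
[a_0|a_1,\dots,a_m]=I_1\cdots I_m\langle a_0\cdots a_m\rangle .
\]
By translation invariance this does not depend on $\xi_0$. By Lemma
\ref{l-int}\,(ii) it is symmetric in $a_1,\dots,a_m$. In the next statement, dots
stand for the arguments that are left unchanged.

\begin{proposition}\label{p-br}
\begin{enumerate}
\item[(i)] The bracket vanishes if $a_i\in\partial V$ for some $i\ge1$. It vanishes
at $\phi_0=0$ if $a_i=\phi^\mu$ for some $i\ge1$.
\item[(ii)] For $b\in V$,
\[
\nabla^\mu[a_0|\partial_\mu b,a_1,\dots,a_m]
=[b_{[0]}a_0|\dots]+\sum_{i\ge1}[a_0|b_{[0]}a_i,\dots].
\]
\item[(iii)] We have
\begin{align*}
-\partial_g[a_0|a_1,\dots,a_m]={}&\nabla^\mu[\partial'_\mu a_0|\dots]
+\sum_{i\ge1}\nabla^\mu[a_0|\partial'_\mu a_i,\dots]\\
&+\sum_{i\ge1}[(a_i)_{[1]}a_0|\dots]+\sum_{i>j\ge1}[a_0|(a_i)_{[1]}a_j,\dots].
\end{align*}
\item[(iv)] For homogeneous $a_i$, the value of the bracket at $\phi_0=0$, $g=0$ is
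a finite sum $\sum f_jZ_N(w_j)$, with modular forms $f_j$ and
$\wt f_j+\wt w_j=\sum\wt a_i$. The tensor $\sum f_j\otimes w_j$ can be chosen
independent of $N$ and $\tau$, multilinear in the $a_i$, and depending on finitely
many of their Taylor coefficients.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Apply $I_i$ first. In the first case the integrand is in the image of $D_i$. In
the second, at $\phi_0=0$, it depends on $\xi_i$ linearly through the functions
$D_j^lP(\xi_i-\xi_j)$. Both are annihilated by $I_i$.

(ii) Integrate first over the position of $b$, and use Lemma \ref{l-corr}\,(iii),
the definition \eqref{e-I} and Lemma \ref{l-corr}\,(ii).

(iii) By Lemma \ref{l-int}\,(iii), moving $\partial_g$ past $I_i$ produces
$-\sum_{j<i}R^1_{ij}$, which commutes with $I_{i+1},\dots,I_m$. Now use Lemma
\ref{l-corr}\,(ii) and (iv).

(iv) Consider expressions that are linear in the functions $S$ and polynomial in
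the $u_i$, the $\zeta^{(l)}(z_i-z_j)$, $E_4$ and $E_6$. Give these variables the
weights $1$, $l+1$, $4$, $6$, and give $S$ the sum of the weights of its arguments.
At $\phi_0=0$, $g=0$ the correlation function is such an expression, of weight
$\sum\wt a_i$. The primitive used in \eqref{e-I} is obtained by a polynomial
substitution and has weight one higher. A residue is computed from the Laurent
series of $\zeta$ and the products of $W$, and has weight one lower. Neither
operation on expressions involves $N$ or $\tau$. At the end only $\xi_0$ is left.
We put $u_0=0$ and use $S(w)=Z_N(w)$.
\end{proof}

We extend the bracket to coefficients in a supercommutative algebra by the sign
rule, and define
\[
\chi_g(v)=[\hat v|\partial_1J,\dots,\partial_{2n}J]\big|_{\phi_0=0}.
\]
The vectors of degree zero in $V_1$ are combinations of $1$, the monomials
$\gamma^i\beta_j$ and vectors of $W_1$. By Proposition \ref{p-br}\,(i), $\chi_g(v)$
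is therefore unchanged if a form with negligible values is added to $J$. It is also
invariant under $K$, because $\GL_n(\C)$ preserves $\pi$ and $\mathrm{Aut}(W,N)$
preserves $S$. By Proposition \ref{p-J}\,(iii) it is a global $2n$-form on $X$. The
correlation function in \eqref{e-chi} is the one at $g=g_\tau$, $\phi_0=0$. Thus
$\chi(v)=\chi_{g_\tau}(v)$, by Lemma \ref{l-int}\,(iv).

\section{One member of the family gives the trace\dots}
\subsection{Differential bundles}\label{ss-db}
We recall the cocycle of \cite{FFS}. Identify $\cD_n$ by Weyl ordering with
functions of $\phi_0=(\beta_{1,0},\gamma^1_0,\dots,\beta_{n,0},\gamma^n_0)$. Let
$\partial^{(i)}_\mu$ be the derivative in $\phi_0^\mu$ of the $i$-th factor of a
tensor product, and let
$\pi_{ij}=\pi^{\mu\nu}\partial_\mu^{(i)}\partial_\nu^{(j)}$. For
$A_i\in M_r(\cD_n)$, the number $\tau^r_{2n}(A_0,\dots,A_{2n})$ is obtained by
applying to $A_0\otimes\cdots\otimes A_{2n}$ the operator
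\begin{equation}\label{e-FFS}
\int_{0=t_0<t_1<\cdots<t_{2n}<1}dt\,\prod_{i<j}e^{(\frac12+t_i-t_j)\pi_{ij}}
\sum_{\sigma\in S_{2n}}\sgn(\sigma)\,
\partial^{(1)}_{\sigma(1)}\cdots\partial^{(2n)}_{\sigma(2n)},
\end{equation}
setting $\phi_0=0$, and taking the trace of the product of the matrices.

The sheaves $\cM_k$ are not $\cO_X$-modules, so the theorem of \cite{EF} has to be
extended. A \emph{differential bundle} of rank $r$ is a sheaf $\cE$ glued from
copies of $\cO^r$ by invertible holomorphic matrix differential operators. Its
cohomology is finite dimensional by the Cartan--Serre argument, which uses only
the continuity of the transition maps. Let $\cD_\cE$ be its sheaf of differential
operators. For $A\in\cD_\cE(X)$ set $L(A)=\sum(-1)^j\tr(A|H^j(X,\cE))$.

A \emph{formal frame} of $\cE$ consists of local expansions $s\mapsto\hat s$ with
values in $\cO_n^r$. They are obtained from the Taylor series by smooth families of
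formal coordinate changes and of invertible elements of $M_r(\cD_n)$ of bounded
order. They are required to differ on overlaps by functions with values in
$\GL_n(\C)\times\GL_r(\C)$. We then have $d\hat s+\omega\hat s=0$ for a flat
connection form $\omega$ with values in $M_r(\cD_n)$, and $A$ has an expansion
$\hat A$.

\begin{proposition}\label{p-EF}
For a differential bundle with a formal frame and $A\in\cD_\cE(X)$,
\[
L(A)=\frac1{(2\pi i)^n}\int_X\tau^r_{2n}(\hat A,\omega,\dots,\omega).
\]
\end{proposition}
For vector bundles this is \cite[Theorem 1.1]{EF}. We postpone the general case to
Section \ref{s-db} and first apply it.

\subsection{Summation over the weights}
By Lemma \ref{l-aut}\,(i) and Proposition \ref{p-J}, $\cM_k$ is a differential
bundle of rank $r_k=\dim(F\otimes N)_k$, with a formal frame for which
$\omega=o(J)$. The expansion of $o(v)$ is $o(\hat v)$.

\begin{proposition}\label{p-sum}
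We have
\[
\sum_{k\ge0}q^{h+k-(c+2n)/24}\,\tau^{r_k}_{2n}(o(\hat v),o(J),\dots,o(J))
=\eta^{-2n}\chi_{g_\tau}(v).
\]
\end{proposition}
\begin{proof}
We first compute the Weyl symbol of a field $a(z)$ on $M$. The free fields are
$\phi^\mu(z)=\sum_m\phi^\mu_me^{-mz}$. Order their products by using the Weyl
ordering on the zero modes and the normal ordering on the others. The contraction
of $\phi^\mu(z+s)$ and $\phi^\nu(z)$ for this ordering is $\pi^{\mu\nu}$ times
\[
\frac12+\sum_{m>0}e^{-ms}=\frac12\coth\frac s2 .
\]
The differential polynomials of \ref{ss-corr} are defined by subtracting the
contraction $\pi^{\mu\nu}/s$. By Wick's theorem, $a(z)$ is thus the ordered
expression of $a$, summed over all pairings inside $a$ with the kernel
$\frac12\coth\frac s2-\frac1s$. In particular, the derivative of the symbol of
$a(z)$ in $\phi_0^\mu$ is the symbol of $(\partial_\mu a)(z)$.

Let $0=t_0<\cdots<t_{2n}<1$ and $z_j=2\pi i(x_j+\tau t_j)$. Take the trace over
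$F\otimes N$ of the product of the symbols of $a_0(z_0),\dots,a_{2n}(z_{2n})$ with
$q^{L_0-(c+2n)/24}$. The trace over $N$ gives $S$. The normalized trace of
$\phi^\mu_m\phi^\nu_{-m}$ over $F$ is $\pi^{\mu\nu}/(1-q^m)$. By \eqref{e-theta},
the trace over $F$ is therefore $\eta^{-2n}$ times a sum over pairings, with the
kernels
\[
\frac{\vartheta'}{\vartheta}(z_i-z_j)-\frac12\quad\text{for }i<j,\qquad
\frac{\vartheta'}{\vartheta}(s)-\frac12\coth\frac s2\quad\text{inside one }a_i.
\]
These series converge absolutely for our choice of the $z_j$. The exponential in
\eqref{e-FFS} adds $\frac12+t_i-t_j$ to the first kernel, which becomes
$P(\xi_i-\xi_j)$ at the points of Lemma \ref{l-int}\,(iv). Derivatives in $z$ are
taken at fixed $t$, so they are given by $D$ with $g=g_\tau$. The two internal
kernels add up to $\zeta(s)-g_\tau s-1/s$. We obtain exactly
$\eta^{-2n}\langle a_0\cdots a_{2n}\rangle$ for $g=g_\tau$.

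Integration over the $x_j$ replaces each field by its zero mode, and by translation
invariance we may put $x_0=0$. So $\eta^{2n}$ times the left-hand side is
\[
\sum_{\sigma\in S_{2n}}\sgn(\sigma)\int_{0<t_1<\cdots<t_{2n}<1}dt\int dx\,
\langle\hat v\;\partial_{\sigma(1)}J\cdots\partial_{\sigma(2n)}J\rangle
\big|_{\phi_0=0}.
\]
Reordering the 1-forms cancels $\sgn(\sigma)$. The $(2n)!$ simplices then fill the
cube, and we get \eqref{e-chi}.
\end{proof}

Only finitely many Taylor coefficients of $\hat v$ and $J$ enter this calculation,
the same ones for all $k$. The series may thus be integrated over $X$ term by term.

\section{\dots and so do all the others}
\begin{proposition}\label{p-exact}
The form $\partial_g\chi_g(v)$ is exact.
\end{proposition}
\begin{proof}
We adjoin to the differential forms on $U_\alpha$ odd constants
$\psi^1,\dots,\psi^{2n}$ and $\varepsilon$, and use the resulting supercommutative
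algebra as coefficients. Consider the odd operators
\[
\delta=\psi^\mu\partial_\mu,\qquad\iota_\mu=\frac\partial{\partial\psi^\mu},\qquad
\Delta=\nabla^\mu\iota_\mu .
\]
For an even nilpotent element $B$, let $[a|b,e^B]=\sum_m[a|b,B,\dots,B]/m!$, with
$m$ entries $B$, and define $[a|e^B]$ in the same way.

Let $a$ be any even element and $Q$ any odd element with values in $V$, and put
$B=\delta Q$. Proposition \ref{p-br}\,(ii) gives
\[
\nabla^\mu[a|\partial_\mu Q,e^B]=[Q_{[0]}a|e^B]+[a|Q_{[0]}B,e^B].
\]
By skew-symmetry, $\delta(Q_{[0]}Q)=B_{[0]}Q-Q_{[0]}B$ equals $-2Q_{[0]}B$ modulo
the image of $\partial$. Moreover $\iota_\mu B=\partial_\mu Q-\delta\iota_\mu Q$ and
$dB=-\delta dQ$. Therefore
\begin{equation}\label{e-master}
\begin{split}
(d+\Delta)[a|e^B]={}&[da+Q_{[0]}a|e^B]-[a|\delta(dQ+\tfrac12Q_{[0]}Q),e^B]\\
&+\nabla^\mu[\iota_\mu a|e^B]-\nabla^\mu[a|\delta\iota_\mu Q,e^B].
\end{split}
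\end{equation}

Let $\theta=\varepsilon\psi^\mu\partial'_\mu$, an even operator commuting with $d$.
We apply \eqref{e-master} to
\[
a=(1+\theta)\hat v,\qquad Q=(1+\theta)J.
\]
Set $C=\delta J$ and $\Omega=dJ+\frac12J_{[0]}J$. By \eqref{e-prime} and
Proposition \ref{p-J}\,(i),
\begin{align*}
da+Q_{[0]}a&=-\varepsilon\,C_{[1]}\hat v,&
\iota_\mu a&=-\varepsilon\,\partial'_\mu\hat v,\\
dQ+\tfrac12Q_{[0]}Q&=(1+\theta)\Omega-\tfrac12\varepsilon\,C_{[1]}J,&
\delta\iota_\mu Q&=\varepsilon\,\partial'_\mu C.
\end{align*}
Since $\delta C=0$, we have
$\delta(\varepsilon\,C_{[1]}J)=-\varepsilon\,C_{[1]}C$.

If $b$ is negligible, then $\delta(1+\theta)b$ is the sum of a linear function of
the $\phi^\mu$ and an element of the image of $\partial$. Indeed, $\theta$
annihilates the vectors of degree zero in $V_1$, and
$\delta\theta\,\partial f=\partial\,\delta\theta f$ by \eqref{e-prime} and
$\delta^2=0$. By Proposition \ref{p-br}\,(i), the term containing $\Omega$ thus
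vanishes at $\phi_0=0$. What remains of \eqref{e-master} at $\phi_0=0$ is
\begin{align*}
(d+\Delta)[a|e^B]=-\varepsilon\Bigl(&[C_{[1]}\hat v|e^C]
+\tfrac12[\hat v|C_{[1]}C,e^C]\\
&+\nabla^\mu[\partial'_\mu\hat v|e^C]+\nabla^\mu[\hat v|\partial'_\mu C,e^C]\Bigr).
\end{align*}
By Proposition \ref{p-br}\,(iii), the right-hand side is
$\varepsilon\,\partial_g[\hat v|e^C]$.

Now compare the coefficients of $\varepsilon\psi^1\cdots\psi^{2n}$. The operator
$\Delta$ lowers the degree in $\psi$ and does not contribute. We find
\[
\partial_g\chi_g(v)=\pm d\chi'_g(v),
\]
where the $(2n-1)$-form $\chi'_g(v)$ is the coefficient of
$\varepsilon\psi^1\cdots\psi^{2n}$ in $[a|e^B]$ at $\phi_0=0$. By the remark on
negligible vectors, $\chi'_g(v)$ is unchanged if a form with negligible values is
added to $J$. It is invariant under $K$, since $\delta$, $\theta$ and
$\psi^1\cdots\psi^{2n}$ are invariant when $\psi$ transforms like $\phi$. Hence
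$\chi'_g(v)$ is defined on all of $X$.
\end{proof}

\subsection{Proof of Theorem \ref{t-1}}
Propositions \ref{p-EF} and \ref{p-sum} give \eqref{e-RRH}. By Proposition
\ref{p-exact} and the Stokes theorem, we may replace $g_\tau$ by $g=0$ in the
integral. Apply Proposition \ref{p-br}\,(iv) on each $U_\alpha$ and integrate with
a partition of unity. Since $\hat v$ and $J$ do not depend on $\cM$, this gives
\eqref{e-mod}.

It remains to count weights. The components of $\hat v$ have weight at most $k$ and
those of $J$ at most $1$. Exactly $n$ of the operators $\partial_\mu$ lower the
weight by one, and the others preserve it. The total weight is thus at most
$k+2n-n$. In the conformal case, Proposition \ref{p-J}\,(iv) shows that $\hat v$ is
homogeneous of weight $\wt v$ and that $J+\frac12L_1J$ is homogeneous of weight
one. It also shows that $\partial_\mu L_1J=0$. So the total weight is exactly
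$n+\wt v$. \qed

\section{Lefschetz numbers for differential bundles}\label{s-db}
We prove Proposition \ref{p-EF}. We show that its two sides extend to linear forms
on the same one-dimensional space, and take their ratio from \cite{EF}. The use of
kernels near the diagonal follows the theory of Lefschetz and Hochschild classes of
$\cD$-modules \cite{G,KS}; see also \cite{R}.

\subsection{The Hochschild complex}
Let $\cC$ be the complex of sheaves of Hochschild chains of $\cD_\cE$, with
completed tensor products, placed in non-positive degrees. Locally $\cD_\cE$ is an
algebra of matrix differential operators. By the theorem of Brylinski--Getzler and
Wodzicki, see \cite[Theorem 2.2]{EF}, $\cC$ has a single cohomology sheaf, in
degree $-2n$. It has rank one and is locally generated by the standard cycle
$c_{2n}$.

By \cite[Propositions 2.4 and 2.9]{EF}, shuffling a chain with copies of $\omega$
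and applying $\tau^r_{2n}$ defines, with suitable signs, a morphism of complexes
$\mathrm X\colon\cC\to\Omega^\bullet[2n]$ to the shifted de Rham complex. The proofs
use the Maurer--Cartan equation and the fact that $\tau^r_{2n}$ is a basic cocycle.
They do not use the order of $\omega$, so they apply here. In degree zero,
$\mathrm X(A)=\tau^r_{2n}(\hat A,\omega,\dots,\omega)$. The class of $\tau^r_{2n}$
is invariant under inner automorphisms and under changes of coordinates
\cite[Remark 2.1]{EF}. Hence $\mathrm X(c_{2n})=r$ for every formal frame. So
$\mathrm X$ is a quasi-isomorphism, and its class in the derived category does not
depend on the frame. For connected open $U\subset X$ we obtain isomorphisms
\[
\int_U\mathrm X\colon\mathbb H^0_c(U,\cC)\to\C,
\]
compatible with inclusions of open sets.

\subsection{Smoothing operators}
Holomorphic differential operators act on $(0,q)$-forms and commute with
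$\bar\partial$. Thus $\cE$ has a Dolbeault resolution. Let $\cS\subset\cK$ be the
complexes of sheaves on $X\times X$ of smooth kernels and of distribution kernels
of operators on this resolution, with differential $[\bar\partial,\cdot]$. In
charts they are matrix valued Dolbeault complexes of $X\times X$, shifted by $n$.
So the inclusion is a quasi-isomorphism.

Their germs along the diagonal are $\cD_\cE$-bimodules. Let $\cC(\cS)$ and
$\cC(\cK)$ be the Hochschild complexes with these coefficients. A $p$-chain is a
germ of a kernel tensored with $p$ differential operators, the whole depending
holomorphically on $p$ additional points. Sending an operator to its kernel, we get
morphisms
\[
\cC\longrightarrow\cC(\cK)\longleftarrow\cC(\cS).
\]
The second is a quasi-isomorphism, by the Dolbeault lemma with holomorphic
parameters. The terms of $\cC(\cS)$ are locally modules over smooth functions and
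are therefore soft.

The supertrace of a compactly supported smooth kernel depends only on its germ along
the diagonal. It vanishes on commutators with differential operators, including
$\bar\partial$; in particular it can be computed in any chart of $\cE$. Extend it by
zero to $p$-chains with $p>0$. It then vanishes on all boundaries: by a partition of
unity and a power series expansion in the additional point, a 1-chain is a
convergent sum of decomposable ones. We obtain linear forms
\[
\Str_U\colon\mathbb H^0_c(U,\cC)\to H^0\bigl(\Gamma_c(U,\cC(\cS))\bigr)\to\C.
\]
They depend only on $\cE|_U$ and are compatible with inclusions of open sets.

\begin{lemma}\label{l-str}
For $A\in\cD_\cE(X)$ we have $\Str_X(A)=L(A)$.
\end{lemma}
\begin{proof}
Since $\cS$ and $\cK$ are soft, the kernel of $A$ equals $A'+[\bar\partial,G]$, with
$A'$ a global smooth closed kernel and $G$ a distribution kernel. By definition,
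$\Str_X(A)$ is the supertrace of $A'$. The cohomology of $\cE$ can be computed with
smooth forms or with currents, so $A$ and $A'$ act on it in the same way.

The complex of global smooth kernels is, up to a shift, the completed tensor product
of the Dolbeault complexes of $\cE$ and of its dual. The dual is the differential
bundle glued from holomorphic $n$-forms by the inverse transposed operators. Both
are complexes of nuclear Fr\'echet spaces with finite dimensional cohomology. By the
K\"unneth theorem for such complexes \cite{Gr}, $A'$ is cohomologous to a finite sum
of kernels $a\otimes b$ with $a$ and $b$ closed. For such an operator of rank one,
the supertraces on the complex and on its cohomology coincide.
\end{proof}

\subsection{Proof of Proposition \ref{p-EF}}
As $\mathbb H^0(X,\cC)$ is one-dimensional, $\Str_X=\lambda\int_X\mathrm X$ for some
constant $\lambda$. We may compute $\lambda$ on a coordinate ball over which $\cE$
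is trivial. It therefore depends only on $n$ and $r$. Take $X=\mathbb P^n$,
$\cE=\cO^r$ and $A=1$, so that $L(A)=r\ne0$. Then \cite[Theorem 1.1]{EF} and Lemma
\ref{l-str} give $\lambda=(2\pi i)^{-n}$. The proposition now follows from Lemma
\ref{l-str}. \qed

\begin{thebibliography}{GGW}
\bibitem[BL]{BL} L. Borisov and A. Libgober, \emph{Elliptic genera of toric
varieties and applications to mirror symmetry}, Invent. Math. \textbf{140} (2000).
\bibitem[Ch]{Ch} P. Cheung, \emph{The Witten genus and vertex algebras},
arXiv:0811.1418.
\bibitem[C]{C} K. Costello, \emph{A geometric construction of the Witten genus, II},
arXiv:1112.0816.
\bibitem[D]{D} R. Dijkgraaf, \emph{Chiral deformations of conformal field theories},
Nuclear Phys. B \textbf{493} (1997).
\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, \emph{Modular-invariance of trace
functions in orbifold theory and generalized Moonshine}, Comm. Math. Phys.
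\textbf{214} (2000).
\bibitem[EF]{EF} M. Engeli and G. Felder, \emph{A Riemann--Roch--Hirzebruch formula
for traces of differential operators}, Ann. Sci. \'Ec. Norm. Sup\'er. (4)
\textbf{41} (2008).
\bibitem[FFS]{FFS} B. Feigin, G. Felder and B. Shoikhet, \emph{Hochschild cohomology
of the Weyl algebra and traces in deformation quantization}, Duke Math. J.
\textbf{127} (2005).
\bibitem[GGW]{GGW} V. Gorbounov, O. Gwilliam and B. Williams, \emph{Chiral
differential operators via quantization of the holomorphic $\sigma$-model},
Ast\'erisque \textbf{419} (2020).
\bibitem[GMS]{GMS} V. Gorbounov, F. Malikov and V. Schechtman, \emph{Gerbes of chiral
differential operators}, Math. Res. Lett. \textbf{7} (2000); \emph{II}, Invent.
Math. \textbf{155} (2004).
\bibitem[Gr]{Gr} A. Grothendieck, \emph{Op\'erations alg\'ebriques sur les
distributions \`a valeurs vectorielles. Th\'eor\`eme de K\"unneth}, S\'eminaire
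Schwartz 1953/54, expos\'e 24.
\bibitem[GL]{GL} Z. Gui and S. Li, \emph{Elliptic trace map on chiral algebras},
arXiv:2112.14572.
\bibitem[G]{G} S. Guillermou, \emph{Lefschetz class of elliptic pairs}, Duke Math. J.
\textbf{85} (1996).
\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Deformation quantization
modules}, Ast\'erisque \textbf{345} (2012).
\bibitem[K]{K} N. Katz, \emph{$p$-adic properties of modular schemes and modular
forms}, Lecture Notes in Math. \textbf{350}, Springer, 1973, Appendix 1.
\bibitem[L]{L} S. Li, \emph{Vertex algebras and quantum master equation},
J. Differential Geom. \textbf{123} (2023).
\bibitem[LZ]{LZ} S. Li and J. Zhou, \emph{Regularized integrals on elliptic curves
and holomorphic anomaly equations}, Comm. Math. Phys. \textbf{401} (2023).
\bibitem[MSV]{MSV} F. Malikov, V. Schechtman and A. Vaintrob, \emph{Chiral de Rham
complex}, Comm. Math. Phys. \textbf{204} (1999).
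\bibitem[OP]{OP} G. Oberdieck and A. Pixton, \emph{Holomorphic anomaly equations and
the Igusa cusp form conjecture}, Invent. Math. \textbf{213} (2018), Appendix A.
\bibitem[R]{R} A. Ramadoss, \emph{Integration of cocycles and Lefschetz number
formulae for differential operators}, SIGMA \textbf{7} (2011).
\bibitem[W1]{W1} E. Witten, \emph{Elliptic genera and quantum field theory}, Comm.
Math. Phys. \textbf{109} (1987).
\bibitem[W2]{W2} E. Witten, \emph{Two-dimensional models with $(0,2)$ supersymmetry:
perturbative aspects}, Adv. Theor. Math. Phys. \textbf{11} (2007).
\bibitem[Z]{Z} Y. Zhu, \emph{Modular invariance of characters of vertex operator
algebras}, J. Amer. Math. Soc. \textbf{9} (1996).
\end{thebibliography}
\end{document}
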